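\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, stmaryrd, hyperref}

\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[De Rham cohomology and ramification]{De Rham cohomology and ramification:\\ a short proof for cyclic $p$-Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ with a cyclic $p$-Sylow subgroup act on a smooth projective curve $X$ over a field $k$ of characteristic $p$. Garnek and Kontogeorgis proved that the $k[G]$-module $H^1_{dR}(X)$ depends only on the genus of $X$ and on the ramification data. We give a short proof of this theorem. Since $H^1_{dR}(X)$ is the reduction of a lattice over the Witt vectors, an element of order $p^n$ that generates a ramified cover has no Jordan blocks of size less than $p^n - p^{n-1}$ on it. This allows one to recover $H^1_{dR}(X)$ from $H^1(X, \mc O_X)$, which we compute directly.
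\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a curve over a field $k$ with an action of a finite group $G$. When $\# G$ is invertible in $k$, the formula of Chevalley and Weil \cite{CW} expresses the cohomology of $X$, as a representation of $G$, through the genus and the ramification of $X \to X/G$. When the characteristic $p$ of $k$ divides $\# G$, these invariants are in general not enough (cf.~\cite{Garnek_indec}). They do suffice if the $p$-Sylow subgroup of $G$ is cyclic. For $H^0(X, \Omega_X)$ this was shown by Bleher, Chinburg and Kontogeorgis \cite{BCK}, after work on cyclic groups by Tamagawa \cite{Tamagawa} and by Valentini and Madan \cite{VM}. The de Rham cohomology is harder, because the Hodge--de Rham exact sequence need not split equivariantly (cf.~\cite{Garnek_split}). The purpose of this article is to give a simpler proof of the following theorem of Garnek and Kontogeorgis \cite{GK}.

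\begin{mainthm}
Let $k$ be a field of characteristic $p > 0$ and let $G$ be a finite group with a cyclic $p$-Sylow subgroup, acting on a curve $X$ over $k$. Then the genus of $X$ and the ramification data of $X \to X/G$ determine the $k[G]$-module $H^1_{dR}(X)$ up to isomorphism.
\end{mainthm}

The proof in \cite{GK} first establishes a closed formula for $G = \ZZ/p^n$ by a double induction. It then treats groups with a normal Sylow subgroup of order $p$ by a separate computation with sheaves, and combines the two results in another double induction. It relies on the main theorems of \cite{BCK}, \cite{Garnek_split} and \cite{VM}. Garnek \cite{Garnek_cris} has since extended Main Theorem to crystalline cohomology by means of Yakovlev diagrams, using the known structure of $H^1_{dR}(X)$ as an input. The crystalline lattice appears also in the work of Dang and Vasiu \cite{DV} on lifting metacyclic actions.

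We go in the direction opposite to \cite{Garnek_cris} and use only the existence of this lattice. As in \cite{BCK} and \cite{GK}, one may assume that $G = H \rtimes C$, where $H \cong \ZZ/p^n$ and $C$ is cyclic of order prime to $p$. The part of the lattice killed by the $p^n$-th cyclotomic polynomial is a torsion-free module over a discrete valuation ring, so it is free. If $X \to X/H$ is ramified, it follows that a generator of $H$ has no small Jordan blocks on $H^1_{dR}(X)$ (Lemma~\ref{lem:free}). The Hodge--de Rham sequence then describes $H^1_{dR}(X)$ in terms of $H^1(X, \mc O_X)$ and of the de Rham cohomology of $X/(\ZZ/p)$, in the same way for all $n$ (Theorem~\ref{thm:dR}). A single induction ends the proof.

Thus neither of the two closed formulas of \cite{GK} is needed. We also assume no result on the Galois structure of wild covers. In particular, we include a short proof of the theorem of \cite{BCK} in a dual form (Theorem~\ref{thm:O}). Apart from classical theorems, the only input is Proposition~\ref{prop:lattice}, a standard fact which holds for every finite group.

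Several ideas are borrowed. The description of modules by their socle layers comes from \cite{BCK}, and the local computation in Lemma~\ref{lem:local} is a variant of those in \cite{VM} and \cite{BCK}. From \cite{GK} we take the use of the trace to $X/(\ZZ/p)$ and the splitting of the \'etale case by a count of invariants (see also \cite{Garnek_split}). The step from the sizes of Jordan blocks to the image of $H^1_{dR}(X)^H$ in $H^1(X, \mc O_X)$ appears there for $n = 1$. Proving freeness in de Rham cohomology by lifting to crystalline cohomology is familiar from abelian varieties with real multiplication, cf.~\cite[Lemme~1.3]{Rapoport}.

\subsection*{Outline of the paper}
Sections~\ref{sec:notation} and~\ref{sec:rep} collect standard facts on curves and on representations. We compute $H^1(X, \mc O_X)$ in Section~\ref{sec:O} and compare it with $H^1_{dR}(X)$ in Section~\ref{sec:dR}. Main Theorem is deduced in Section~\ref{sec:main}. The last section, which is not needed for the proof, works out the case $n = 1$.

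\section{Notation and preliminaries} \label{sec:notation}

Curves are smooth, projective and geometrically connected, and $g_X$ is the genus of $X$. Actions are faithful (otherwise one replaces $G$ by its image in the automorphism group of $X$). Modules are finitely generated. For $P \in X(\ol k)$ with a uniformizer $t_P$ we write:
\begin{itemize}
\item $G_P$ for the stabilizer of $P$,
\item $l_P(g) := \ord_P(g(t_P)/t_P - 1)$ for $g \in G_P \setminus \{ 1 \}$, and $l_P(g) := 0$ for $g \notin G_P$,
\item $\theta_P : G_P \to \ol k^{\times}$, $g \mapsto g(t_P)/t_P \bmod \mf m_P$, for the fundamental character.
\end{itemize}
The lower ramification groups at $P$ are the subgroups of $G_P$ defined by the inequalities $l_P \ge i$. In particular $l_P(g)$ depends only on $\langle g \rangle$. The \emph{ramification data} is the finite $G$-set of points $P$ with $G_P \neq 1$, each labelled by $l_P$ and $\theta_P$. We call an object \emph{determined} if, up to isomorphism, it depends only on $G$, $g_X$ and the ramification data. Except in the first paragraph of Section~\ref{sec:main}, the field $k$ is algebraically closed.

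The ramification data of a subgroup $K \subset G$ is obtained by restriction, and $g_{X/K}$ is determined by the Riemann--Hurwitz formula. If $K$ is normal, the ramification data of $G/K$ acting on $X/K$ is determined as well. Indeed, the image $Q$ of $P$ has stabilizer $G_P/K_P$ and fundamental character $\theta_P^{\# K_P}$, and by \cite[IV, \S1, Proposition~3]{Serre_LF}:
\begin{equation} \label{eqn:herbrand}
l_Q(g K) = \frac{1}{\# K_P} \sum_{h \in K_P} l_P(gh) \qquad \textrm{for } g \in G_P \setminus K_P.
\end{equation}

Let $C$ be a cyclic group of order prime to $p$. We write $[V]$ for the class of a $k[C]$-module $V$ in the character ring of $C$. This class determines $V$. If $C$ acts on a curve $Y$ and $\mc F$ is an equivariant coherent sheaf, put
\[
\varepsilon(\mc F) := [H^1(Y, \mc F)] - [H^0(Y, \mc F)].
\]
We need the following form of the Chevalley--Weil formula, in which $\langle \cdot \rangle$ is the fractional part.

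\begin{Proposition} \label{prop:CW}
Let $D = \sum_Q d_Q \cdot Q$ be a $C$-invariant divisor on $Y$ and let $\psi$ be a character of $C$. Write $\psi|_{C_Q} = \theta_Q^{a_Q}$. The multiplicity of $\psi$ in $\varepsilon(\mc O_Y(-D))$ is
\[
g_{Y/C} - 1 + \frac{\deg D}{\# C} + \sum_Q \left\langle \frac{a_Q - d_Q}{\# C_Q} \right\rangle,
\]
where $Q$ runs over representatives of the $C$-orbits in $Y(k)$.
\end{Proposition}
\begin{proof}
By Kummer theory there is $f \in k(Y)^{\times}$ on which $C$ acts by $\psi$. Then $\ord_Q f \equiv a_Q \pmod{\# C_Q}$. The $\psi$-eigensheaf of the direct image of $\mc O_Y(-D)$ on $Y/C$ is a line bundle, and its rational section $f$ has order $\lfloor (\ord_Q f - d_Q)/\# C_Q \rfloor$ at the image of $Q$. Since $\sum_Q (\ord_Q f - d_Q)/\# C_Q = - \deg D/\# C$, the formula follows from the Riemann--Roch theorem.
\end{proof}

Let $W$ be the ring of Witt vectors of $k$.

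\begin{Proposition} \label{prop:lattice}
For any finite group $G$ acting on $X$ there is a $W[G]$-module $L$, free over $W$, such that $L/pL \cong H^1_{dR}(X)$ and $\rank_W L^K = 2 g_{X/K}$ for every subgroup $K \subset G$.
\end{Proposition}
\begin{proof}
Take $L := H^1_{\mathrm{cris}}(X/W)$. This module is free of rank $2 g_X$, its reduction is functorially $H^1_{dR}(X)$, and it is the value at the Jacobian of $X$ of the additive functor $H^1_{\mathrm{cris}}$ on abelian varieties (see \cite[\S2.5]{BBM}, \cite[II.3.11]{Illusie}). The pull-back and the norm between the Jacobians therefore give maps between $L$ and $H^1_{\mathrm{cris}}((X/K)/W)$ whose composites are $\sum_{g \in K} g$ and $\# K$. After inverting $p$, they identify the latter module with $L^K$.
\end{proof}

\section{Modular representation theory} \label{sec:rep}

In Sections~\ref{sec:rep}--\ref{sec:dR} we assume that
\begin{equation} \label{eqn:group}
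G = H \rtimes C, \qquad H = \langle \sigma \rangle \cong \ZZ/q, \quad q = p^n, \quad C \textrm{ cyclic}, \quad p \nmid \# C.
\end{equation}
Put $x := \sigma - 1$, so that $k[H] = k[x]/(x^q)$. For $n \ge 1$ let $\tau := \sigma^{q/p}$ and $Z := \langle \tau \rangle$. The subgroup $Z$ is normal in $G$ and lies in every non-trivial subgroup of $H$. Note that $\tau - 1 = x^{q/p}$ in $k[H]$.

For a $k[G]$-module $V$ and $i \ge 0$ define the $k[C]$-module
\[
S_i V := V^H \cap x^i V = x^i \cdot \ker(x^{i+1} : V \to V).
\]
Thus $V^H = S_0 V \supset S_1 V \supset \cdots \supset S_q V = 0$. Let $\chi : C \to \FF_p^{\times}$ be the character by which $C$ acts on $(x)/(x^2)$, with $\chi := 1$ if $n = 0$. By Maschke's theorem the ideal $(x)$ has a generator $\xi$ with $c \xi c^{-1} = \chi(c) \xi$ for all $c \in C$. Multiplication by $\xi$ gives a $C$-equivariant exact sequence
\begin{equation} \label{eqn:layers}
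0 \to S_i V \to x^i V \to \chi^{-1} \otimes x^{i+1} V \to 0.
\end{equation}
The definition of $S_i$ and the sequence~\eqref{eqn:layers} apply equally to $G$-equivariant sheaves on $X/H$.

\begin{Lemma} \label{lem:modules}
A $k[G]$-module $V$ can be recovered up to isomorphism from the classes $[S_i V]$, $0 \le i < q$. It can also be recovered from the classes $[V/x^i V]$, $1 \le i \le q$.
\end{Lemma}
\begin{proof}
The indecomposable $k[G]$-modules $J_l(\psi)$ are indexed by the integers $1 \le l \le q$ and the characters $\psi$ of $C$. Here $\sigma$ acts on $J_l(\psi)$ as one Jordan block of size $l$, and $J_l(\psi)^H \cong \psi$ (cf.~\cite[pp.~35--37, 42--43]{Alperin}). Hence $J_l(\psi)$ occurs in $V$ as many times as $\psi$ occurs in $S_{l-1} V/S_l V$. This proves the first claim. The second follows, since $[S_i V] = [x^i V] - \chi^{-1} [x^{i+1} V]$ by~\eqref{eqn:layers}.
\end{proof}

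\section{The cohomology of the structure sheaf} \label{sec:O}

Let a group $G$ of the form~\eqref{eqn:group} act on $X$, and let $\pi : X \to Y := X/H$ be the quotient map. In this section we compute $B := H^1(X, \mc O_X)$. For $0 \le i < q$ with base $p$ expansion $i = \sum_{t=0}^{n-1} a_t p^t$ put
\[
w_P(i) := \sum_{t=0}^{n-1} a_t \, p^{n-1-t} \, l_P(\sigma^{p^t}), \qquad
D_i := \sum_{Q \in Y(k)} \left\lceil \frac{w_P(i)}{\# H_P} \right\rceil \cdot Q.
\]
Here and below $P$ is any point above $Q$.

\begin{Theorem} \label{thm:O}
For $0 \le i < q$ we have
\[
[B/x^{q-i} B] = \llbracket D_i = 0 \rrbracket \cdot \chi^{-i} + \sum_{j=i}^{q-1} \chi^{-j} \cdot \varepsilon(\mc O_Y(-D_j)),
\]
where $\llbracket D_i = 0 \rrbracket$ is $1$ if $D_i = 0$ and $0$ otherwise. In particular, the $k[G]$-module $B$ is determined.
\end{Theorem}

The divisors $D_i$ come from the following local computation.

\begin{Lemma} \label{lem:local}
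Let $D = \sum_P d_P \cdot P$ be an $H$-invariant divisor on $X$ and let $\mc F := \pi_* \mc O_X(-D)$. For $0 \le i < q$, the stalk of $S_i \mc F$ at $Q$ is the fractional ideal of order $\lceil (d_P + w_P(i))/\# H_P \rceil$.
\end{Lemma}
\begin{proof}
We use induction on $n$. The case $n = 0$ is trivial, so let $n = 1$. If $P$ is unramified, the trace $x^{p-1}$ maps $\mc F_Q$ onto $\mc F_Q^H = \mf m_Q^{d_P}$. Hence $S_i \mc F_Q = \mf m_Q^{d_P}$ for all $i < p$.

If $P$ is ramified, then $l := l_P(\sigma)$ is prime to $p$, and $k(X)/k(Y)$ has an Artin--Schreier generator $y$ with $\sigma(y) = y + 1$ and $\ord_P y = -l$ (cf.~\cite[3.7.7, 3.7.8]{Stichtenoth}). The elements of $k(X)$ killed by $x^{i+1}$ are the sums $f = \sum_{j \le i} f_j y^j$ with $f_j \in k(Y)$. They satisfy
\[
x^i f = i! \cdot f_i, \qquad \ord_P f = \min_j \, (p \cdot \ord_Q f_j - j l),
\]
as the orders of the non-zero terms are distinct modulo $p$. Thus $\ord_P f \ge d_P$ forces $\ord_Q f_i \ge (d_P + il)/p$. Every such $f_i$ occurs, as one sees by taking $f = f_i y^i$.

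Let now $n > 1$ and write $i = i' + a \cdot q/p$ with $0 \le i' < q/p$. If $x^{i+1} f = 0$, then $(\tau - 1)^{a+1} f = 0$, so that $(\tau - 1)^a f$ is $Z$-invariant. Since $x^i = x^{i'} (\tau - 1)^a$, this gives
\[
S_i \mc F = S_{i'} \mc F', \qquad \textrm{where } \mc F' := \mc F^Z \cap (\tau - 1)^a \mc F.
\]
By the case $n = 1$, the sheaf $\mc F'$ is the direct image of $\mc O_{X/Z}(-D')$, where $D'$ has the coefficient $\lceil (d_P + a \, l_P(\tau))/\# Z_P \rceil$ at the image $P'$ of $P$. We apply the induction hypothesis to $D'$ and $H/Z$. If $H_P = 1$, the resulting order is $d_P$, as required. Otherwise $Z \subset H_P$. For $t < n - 1$ all elements of $\sigma^{p^t} Z$ generate the same group, so $l_{P'}(\sigma^{p^t} Z) = l_P(\sigma^{p^t})$ by~\eqref{eqn:herbrand}. Hence
\[
w_P(i) = a \, l_P(\tau) + p \, w_{P'}(i'), \qquad \# H_P = p \cdot \# (H/Z)_{P'},
\]
and the claim follows from the identity $\lceil \lceil u/p \rceil / e \rceil = \lceil u/(pe) \rceil$.
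\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:O}]
Let $\mc B := \pi_* \mc O_X$, so that $B = H^1(Y, \mc B)$. Multiplication by $\xi^i$ is a surjection $\mc B/x^{q-i} \mc B \to \chi^{-i} \otimes x^i \mc B$. Its kernel is a torsion sheaf, because $k(X)$ is free over $k(Y)[H]$ by the normal basis theorem. On coherent sheaves, $H^1(Y, -)$ is right exact and vanishes on torsion sheaves. Therefore
\[
B/x^{q-i} B \cong \chi^{-i} \otimes H^1(Y, x^i \mc B).
\]
By Lemma~\ref{lem:local} we have $S_j \mc B = \mc O_Y(-D_j)$. In particular $D_j$ is $C$-invariant, and~\eqref{eqn:layers} yields
\[
\varepsilon(x^i \mc B) = \sum_{j=i}^{q-1} \chi^{i-j} \cdot \varepsilon(\mc O_Y(-D_j)).
\]
The global sections of $x^i \mc B \subset \mc B$ are constants, so they lie in $S_i \mc B$. As $D_i \ge 0$, we get $[H^0(Y, x^i \mc B)] = \llbracket D_i = 0 \rrbracket$. This proves the formula. Its right-hand side is determined by Proposition~\ref{prop:CW}, and hence so is $B$ by Lemma~\ref{lem:modules}.
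\end{proof}

\section{The Hodge--de Rham sequence of a cyclic cover} \label{sec:dR}

Keep the notation of Section~\ref{sec:O} and put $A := H^0(X, \Omega_X)$, $M := H^1_{dR}(X)$. By Serre duality $A \cong B^{\vee}$. In this section we recover $M$ from the Hodge--de Rham exact sequence
\begin{equation} \label{eqn:hdr}
0 \to A \to M \to B \to 0.
\end{equation}
For $n \ge 1$ write $\phi : X \to X' := X/Z$ for the quotient map, and $r := q - q/p$.

\begin{Theorem} \label{thm:dR}
\mbox{}
\begin{enumerate}
\item If $\pi$ is \'etale, then $M \cong A \oplus B$ as $k[G]$-modules.
\item If $\pi$ is not \'etale, then as $k[C]$-modules
\[
S_i M \cong
\begin{cases}
A^H \oplus S_{r-1} B, & \textrm{ if } 0 \le i < r,\\
S_{i-r} H^1_{dR}(X'), & \textrm{ if } r \le i < q.
\end{cases}
\]
\end{enumerate}
\end{Theorem}

The proof uses two lemmas on the element $\nu := 1 + \tau + \cdots + \tau^{p-1}$. The first describes its image on $M$ and the second its kernel. Note that $\nu = (\tau - 1)^{p-1} = x^r$ in $k[H]$.

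\begin{Lemma} \label{lem:trace}
If $\pi$ is not \'etale, then $\phi^*$ maps the Hodge--de Rham sequence of $X'$ isomorphically onto
\[
0 \to x^r A \to x^r M \to x^r B \to 0.
\]
In particular, this sequence is exact.
\end{Lemma}
\begin{proof}
The pull-back $\phi^*$ and the trace $\tr$ are morphisms between the complexes $\Omega_{X'}^{\bullet}$ and $\phi_* \Omega_X^{\bullet}$, and $\phi^* \circ \tr = \nu$. It is thus enough to show that $\phi^*$ is injective and $\tr$ is surjective on each of the three terms. By the five lemma we need to consider only the outer terms. On those, $\tr$ is the transpose of $\phi^*$ under Serre duality, by the compatibility of residues with traces (cf.~\cite[II.12]{Serre_AG}). So it remains to check injectivity.

On $H^0(X', \Omega_{X'})$ the map $\phi^*$ is injective, as $\phi$ is separable. Its kernel on $H^1(X', \mc O_{X'})$ is a quotient of the space of global sections of
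\[
\phi_* \mc O_X/\mc O_{X'} \cong (\tau - 1) \phi_* \mc O_X \subset \phi_* \mc O_X.
\]
Such a section is a constant which is locally of the form $\tau(f) - f$, so it vanishes at every fixed point of $\tau$. A fixed point exists, since some $H_P$ is non-trivial and hence contains $Z$. Therefore the section is zero.
\end{proof}

\begin{Lemma} \label{lem:free}
If $\pi$ is not \'etale, then $N := \ker(x^r : M \to M)$ is a free $k[x]/(x^r)$-module. In particular, $S_{r-1} M = M^H$.
\end{Lemma}
\begin{proof}
Let $L$ be as in Proposition~\ref{prop:lattice} and let $L_0 := \ker(\nu : L \to L)$. The module $L/L_0 \cong \nu L$ lies between $p L^Z$ and $L^Z$, so it is $W$-free of rank $2 g_{X'}$. Hence $L_0/pL_0$ is a submodule of $N$ of dimension $2 g_X - 2 g_{X'}$. By Lemma~\ref{lem:trace} this is the dimension of $N$, so $N = L_0/pL_0$.

Now $\nu = \Phi_q(\sigma)$, where $\Phi_q$ is the cyclotomic polynomial. Since $\Phi_q(1 + T)$ is an Eisenstein polynomial over $W$, the ring $R := W[H]/(\nu)$ is a discrete valuation ring. The $R$-module $L_0$ has no $p$-torsion, so it is free. Therefore $N$ is free over $R/pR = k[x]/(x^r)$, and $M^H = N^H = x^{r-1} N = S_{r-1} M$.
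\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dR}]
\mbox{}

\noindent \textbf{Case I: $\pi$ is \'etale.}
It suffices to split~\eqref{eqn:hdr} over $k[H]$, since a splitting may then be averaged over $C$. We may assume that $n \ge 1$. All $D_i$ vanish, so Theorem~\ref{thm:O} gives $\dim_k B/x^j B = 1 + j (g_Y - 1)$ for $1 \le j \le q$. Hence $B$ and its dual $A$ are both isomorphic to $k \oplus k[H]^{g_Y - 1}$ as $k[H]$-modules. Let $L$ be as in Proposition~\ref{prop:lattice}. Since $L/L^H$ is torsion-free, $L^H/pL^H$ embeds into $M^H$, and
\[
\dim_k M^H \ge 2 g_Y = \dim_k A^H + \dim_k B^H.
\]
Thus $M^H \to B^H$ is surjective, so the summand $k$ of $B$ lifts to $M$. The free summand lifts as well.

\medskip
\noindent \textbf{Case II: $\pi$ is not \'etale.}
For $i \ge r$ we have $S_i M = S_{i-r}(x^r M)$, and $x^r M \cong H^1_{dR}(X')$ by Lemma~\ref{lem:trace}. By the same lemma, $x^r$ maps~\eqref{eqn:hdr} onto an exact sequence. The snake lemma then shows that $N$ surjects onto $\ker(x^r : B \to B)$. Applying $x^{r-1}$, we see that $S_{r-1} M$ surjects onto $S_{r-1} B$. By Lemma~\ref{lem:free} we have $S_i M = M^H$ for all $i < r$. For these $i$ we obtain an exact sequence of $k[C]$-modules
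\[
0 \to A^H \to S_i M \to S_{r-1} B \to 0,
\]
which splits because $p \nmid \# C$.
\end{proof}

\section{Proof of Main Theorem} \label{sec:main}

We start with two classical reductions. By the Noether--Deuring theorem, two $k[G]$-modules that become isomorphic over $\ol k$ are isomorphic. De Rham cohomology commutes with extensions of the base field, so we may assume that $k = \ol k$. By Conlon's induction theorem, two $k[G]$-modules are isomorphic if they are isomorphic over every subgroup $H \rtimes C$ of $G$ with $H$ a $p$-group and $C$ cyclic of order prime to $p$ (\cite[Theorem~(80.51)]{CR}; see \cite[Lemma~3.2]{BCK} for this form). In our case every such $H$ is cyclic. As ramification data passes to subgroups, we may assume that $G$ is of the form~\eqref{eqn:group}.

We now use induction on $n$. The $k[G]$-modules $B$ and $A \cong B^{\vee}$ are determined by Theorem~\ref{thm:O}. If $\pi$ is \'etale, which includes the case $n = 0$, then $M \cong A \oplus B$ by Theorem~\ref{thm:dR}~(1). Suppose that $\pi$ is not \'etale. The genus of $X'$ and the ramification data of $G/Z$ acting on $X'$ are determined (see Section~\ref{sec:notation}). Hence so is $H^1_{dR}(X')$, by the induction hypothesis. Theorem~\ref{thm:dR}~(2) now shows that all the $k[C]$-modules $S_i M$ are determined. By Lemma~\ref{lem:modules}, so is $M$. \qed

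\section{An example -- Sylow subgroups of order $p$} \label{sec:example}

Theorems~\ref{thm:O} and~\ref{thm:dR} compute $H^1_{dR}(X)$ for every group of the form~\eqref{eqn:group}. As an illustration, suppose that $n = 1$ and that $\pi$ is not \'etale. Put $h_j := [H^1(Y, \mc O_Y(-D_j))]$. Since $D_j = 0$ only for $j = 0$, Theorem~\ref{thm:O} reads $[B/x^{p-i} B] = \sum_{j \ge i} \chi^{-j} h_j$. Using $\chi^{p-1} = 1$, $A^H \cong (B/xB)^{\vee}$ and~\eqref{eqn:layers}, we find
\[
[A^H] = h_{p-1}^{\vee}, \qquad [S_{p-2} B] = h_0 + \chi^{-1} (h_1 - h_0).
\]
By Theorem~\ref{thm:dR}, $[S_i M]$ is the sum of these two classes for $i \le p - 2$, while $[S_{p-1} M] = h_0 + h_0^{\vee}$. Extending the notation $J_l(\psi)$ additively, we conclude that $H^1_{dR}(X) \cong J_p(V_1) \oplus J_{p-1}(V_2)$, where
\[
[V_1] = h_0 + h_0^{\vee}, \qquad [V_2] = h_{p-1}^{\vee} - h_0^{\vee} + \chi^{-1} (h_1 - h_0).
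\]
This agrees with \cite[Theorem~6.1]{GK}, whose divisors $D$ and $R'$ are our $D_1$ and $D_{p-1}$.

\end{document}
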